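\documentclass[12pt]{article}
\usepackage[top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\newcommand{\D}{\mathcal D}
\newcommand{\Dt}{\tilde{\mathcal D}}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\ST}{\mathcal S}
\newcommand{\Loc}{\mathcal L}
\newcommand{\Ren}{\mathcal R}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\begin{document}
\title{\bf\Large Gauge-invariant minimal subtraction\\
for chiral gauge theory to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a continuum regularization of anomaly-free chiral gauge theories in which minimal subtraction preserves the Slavnov--Taylor identity to all orders of perturbation theory.
Any compact gauge group and any Yukawa couplings are allowed, so the Standard Model is included.
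We start from the proposal of Hamada, Kawai and Sakai, in which only the bosons are continued to $4+\ep$ dimensions, and replace its single fermion brane by a uniform stack of branes.
We obtain the integrands of all domain-wall fermion loops in closed form and show that they produce no fake anomaly.
We then prove that local counter terms remove the poles in $\ep$, and that the resulting bare action is BRST invariant.
The Dirac algebra remains four-dimensional, there are no higher-derivative vertices, and no symmetry-restoring counter term is needed at any order.
\end{abstract}

\tableofcontents

\section{Introduction}

The electroweak interaction is chiral, and the usual regulators break its gauge symmetry even though the anomaly cancels.
The spurious breaking, or fake anomaly, has to be removed by finite non-invariant counter terms.
In the dimensional scheme of 't~Hooft, Veltman, Breitenlohner and Maison \cite{HV,BM}, which is known to be consistent to all orders, these must be determined anew at each loop order.
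They have been computed to four loops in an Abelian model \cite{four}, to two loops for $SU(2)$ \cite{two}, and to one loop in the full Standard Model \cite{SM}.

Several methods reduce this burden.
The generalized Pauli--Villars (PV) method \cite{FS,OS,CS} treats fermion loops invariantly with infinitely many fields. It relies on a cancellation in the unregulated parity-odd part, and boson loops require a separate regulator.
Anselmi showed that adding higher covariant derivatives to dimensional regularization confines the finite counter terms to one loop \cite{An1}.
His chiral dimensional regularization \cite{An2} keeps the Dirac algebra four-dimensional, but is not gauge invariant.
Chakraborty and Moch have recently argued that a form of dimensional reduction needs no restoring terms, and have tested it at four loops in $\mathcal N=2$ Yang--Mills theory \cite{CM}. They expect it to apply to chiral theories, at least for diagrams without axial anomalies.
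On the lattice, exact gauge invariance has been achieved to all orders through a recursive construction of the fermion measure \cite{Suz,Lus}.
Non-perturbative lattice definitions have lately been given by Craig, Hsu and Witten; see \cite{Wit} and references therein.

Hamada, Kawai and Sakai \cite{HKS} proposed a different continuum method.
The chiral fermion is the zero mode of a domain-wall (DW) fermion \cite{Kap}, regulated by PV pairs \cite{HK}.
Only the bosons are continued to $4+\ep$ dimensions, while the fermions stay on a brane. They called this partially dimensional regularization (PDR).
Their evidence was the vacuum polarization, the two-dimensional anomaly and one-loop renormalization.
General fermion loops and renormalization to all orders were left open.

Here we solve both problems, after one change: the brane is replaced by a uniform stack of parallel branes, so that momentum in the extra dimensions is conserved.
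We call the scheme the homogeneous PDR.
Consider any power-counting renormalizable four-dimensional theory of gauge fields, scalars and Weyl fermions, with a compact gauge group and with
\begin{equation}
\tr\, t_a\{t_b,t_c\}=0 \label{free}
\end{equation}
in the fermion representation. We prove the following.
\begin{enumerate}
\item[(I)] Every closed fermion loop, including its parity-odd part, converges absolutely. After a gauge-invariant local subtraction it has a gauge-invariant limit as the DW mass $M$ tends to infinity.
\item[(II)] Every graph converges absolutely for sufficiently negative $\mathrm{Re}\,\ep$, and its limit $M\to\infty$ is meromorphic in $\ep$. At every order, minimal subtraction with local counter terms makes all one-particle-irreducible (1PI) functions finite. Their limit $\ep\to0$ is an ordinary renormalization of the four-dimensional theory.
\item[(III)] The minimally subtracted bare action is BRST invariant, and the Slavnov--Taylor identity holds both before and after the limit $\ep\to0$.
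\end{enumerate}
These are ultraviolet statements. We keep an infrared mass $m$, introduced in a BRST-exact way. The counter terms are polynomial in $m$, and at $m=0$ they have the ordinary BRST symmetry.
To our knowledge, (II) and (III) have not been proved together for general chiral gauge theories in any other scheme of dimensional type.

In Sec.~\ref{sec:DW} we evaluate the DW fermion loops, and in Sec.~\ref{sec:anom} we derive (I).
Sec.~\ref{sec:PDR} defines the homogeneous PDR, proves convergence and gives an example.
Sec.~\ref{sec:ren} completes (II) and proves (III).
Sec.~\ref{sec:sum} contains a summary and the remaining questions.

\section{Domain-Wall Fermion Loops in Closed Form}\label{sec:DW}

In this section we extend the DW action of \cite{HKS} to Yukawa couplings and compute the integrand of a loop with any number of legs.

\subsection{The fermion action}

We work in Euclidean space and combine the left-handed fermions $\psi$ and their conjugates into a four-component field $\chi$.
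The general renormalizable fermion action is $\frac12\int\chi^T\C\D\chi$, where $\C$ is the charge conjugation matrix and
\begin{equation}
\D=\gamma_\mu(\partial_\mu+A_\mu P_L-A_\mu^TP_R)+\M P_L+\bar\M P_R . \label{D}
\end{equation}
Here $A_\mu=A_\mu^at_a$, with the couplings included in the anti-Hermitian generators.
The symmetric matrices $\M$ and $\bar\M$ contain the masses and the scalar fields.
Until the end of Sec.~\ref{sec:anom}, we allow $A_\mu$, $\M$ and $\bar\M$ to be independent complex matrix fields.

Let $\Dt$ be obtained from $\D$ by $\gamma_\mu\to-\gamma_\mu$ and $P_L\leftrightarrow P_R$. For physical fields $\Dt=\D^\dagger$.
In a Dirac trace this substitution only reverses the sign of the Levi-Civita tensor, and ``even'' and ``odd'' will refer to this sign.
A gauge transformation acts as
\begin{gather}
\delta\D=\D\omega_1-\omega_2\D,\qquad \delta\Dt=\Dt\omega_2-\omega_1\Dt, \label{gauge}\\
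\omega_1=\omega P_L-\omega^TP_R,\qquad \omega_2=\omega P_R-\omega^TP_L .\nonumber
\end{gather}
We expand in $V=\D-\D_0$, where $\D_0=\slashed\partial+m$ and $m>0$.

With a fifth coordinate $s$ and a second field $\chi'$, take
\begin{equation}
L_5=\tfrac12\chi^T\C\D\chi-\tfrac12\chi'^T\C\Dt\chi'-\chi'^T\C\,(\partial_s+M(s))\chi . \label{L5}
\end{equation}
Up to a constant matrix, its kernel is $\partial_s+H$, with
\begin{equation}
H=\begin{pmatrix}M(s)&\Dt\\ \D&-M(s)\end{pmatrix}.
\end{equation}
A \emph{pair} consists of a DW fermion with $M(s)=M\,\mathrm{sgn}\,s$ and a subtracting field with $M(s)=M$.
It contributes $\Delta_M^{1/2}$, where $\Delta_M$ is the ratio of the two determinants of $\partial_s+H$.
For $\M=\bar\M=0$ this is the pair of \cite{HKS}, up to sign conventions.
The bosonic fields do not depend on $s$.
To define the $s$-integrals, we restrict all vertices $V$ to $|s|<s_0$ and let $s_0\to\infty$ at fixed loop momentum.

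The regularized loop functional is
\begin{equation}
W_M=\frac12\sum_{r=1}^4C_r\log\Delta_{rM},\qquad (C_1,C_2,C_3,C_4)=(4,-6,4,-1), \label{WM}
\end{equation}
with the field-independent term dropped. The coefficients obey
\begin{equation}
\sum_rC_r=1,\qquad \sum_rC_rr^j=0\quad(j=1,2,3). \label{PV}
\end{equation}
Only finitely many local fields are needed, because a complex commuting field supplies the inverse square of a Pfaffian.

External fermion sources couple to the zero mode $\chi\propto e^{-M|s|}$, $\chi'=0$ of one DW fermion.
On this mode the kernel acts as $\D$. An open fermion line is therefore exactly $\D^{-1}$, for every $M$.

\subsection{Evaluation of the loops}

The integrands can be found from finite matrices.
For a loop with line momenta $k_1,\dots,k_n$, take $\D_0=\bigoplus_j(i\slashed k_j+m)$ and put the $j$th vertex in the block $(j,j+1)$ of $V$, cyclically.
The term of $\log\Delta_M$ that is linear in each vertex is the Feynman integrand for this cyclic order.
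Thus an identity between finite determinants is an identity between integrands, and involves no shift of the loop momentum.

For finite matrices, let the columns of $X(s)$ be a basis of the solutions of $\partial_sX=-HX$ that decay at $s=+\infty$.
Let the rows of $Y(s)$ be a basis of the solutions of $\partial_sY=YH$ that decay at $s=-\infty$.
Choose $X(s_0)$ and $Y(-s_0)$ independent of $V$.
Then $YX$ is constant, the Green function for $s>s'$ is $X(s)(YX)^{-1}Y(s')$, and
\begin{equation}
\delta\log\det(YX)=\int ds\,\tr\left[\delta H\,X(YX)^{-1}Y\right].
\end{equation}
This is the variation of $\log\det(\partial_s+H)$. The jump of the Green function at $s=s'$ does not matter, since $\tr\delta H=0$.
Writing $H_\pm$ for $H$ with mass $\pm M$, we find that the DW determinant is proportional to
\begin{equation}
\det\left[Y(-s_0)\,e^{s_0H_-}e^{s_0H_+}X(s_0)\right].
\end{equation}
For the subtracting field, $H_-$ is replaced by $H_+$.

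Define
\begin{equation}
E=(\Dt\D+M^2)^{1/2},\qquad Z=\D(E+M)^{-1},
\end{equation}
and define $\tilde E$ and $\tilde Z$ by exchanging $\D$ and $\Dt$. A subscript $0$ means $V=0$.
Direct multiplication gives the right and left frames of the positive spectral subspaces:
\begin{equation}
H_+:\ \binom{1}{Z},\ (1,\ \tilde Z);\qquad\qquad H_-:\ \binom{\tilde Z}{1},\ (Z,\ 1).
\end{equation}
On them $H_+$ acts as $E$ and $H_-$ as $\tilde E$, and $\tr E=\tr\tilde E$.
At $V=0$ these frames provide $X(s_0)$ and $Y(-s_0)$.
As $s_0\to\infty$ the positive subspaces dominate, uniformly for small complex $V$, so the limit commutes with the expansion in $V$.
The two determinants become
\begin{equation}
e^{2s_0\tr E}\,\frac{\det(1+Z_0\tilde Z)\det(2Z)\det(1+\tilde ZZ_0)}{\det(1+\tilde ZZ)^2},
\qquad
e^{2s_0\tr E}\,\frac{\det(1+\tilde Z_0Z)\det(1+\tilde ZZ_0)}{\det(1+\tilde ZZ)} .
\end{equation}
Since $1+\tilde ZZ=2E(E+M)^{-1}$, their ratio gives, up to a constant,
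\begin{equation}
\log\Delta_M=\log\det\D-\frac12\log\det(\Dt\D+M^2)
+\log\frac{\det(1+\tilde ZZ_0)}{\det(1+\tilde Z_0Z)} . \label{closed}
\end{equation}
The second term is even and the third is odd.
Eq.~\eqref{closed} is an explicit form of the overlap of Narayanan and Neuberger with the Wigner--Brillouin phase \cite{NN,RS}.
We will use it as an identity for each integrand.

The $n$-leg integrand is homogeneous of degree $-n$ in $(k_j,m,M)$.
If all $k_j\ne0$, it is analytic near $m=M=0$.
It vanishes at $M=0$, where the two members of the pair coincide.
Put $k_j=k+p_j$, where the $p_j$ are sums of external momenta.
Eq.~\eqref{PV} then shows that the integrand of $W_M$ is $O(M^4|k|^{-n-4})$ at large $k$. The same bound holds for its derivatives in $p$ and $m$.
Hence every loop converges absolutely.

\section{Absence of the Fake Anomaly}\label{sec:anom}

We now remove the DW mass. We set the renormalization scale to one, and show that
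\begin{equation}
W=\lim_{M\to\infty}(W_M-W_M^{ct}),\qquad
W_M^{ct}=\sum_{d=1}^3\frac{M^{4-d}}{4-d}\,b_d+b_4\log M \label{W}
\end{equation}
exists for suitable gauge-invariant local functionals $b_d$ of dimension $d$. It has the following properties.
\begin{enumerate}
\item[(W1)] The vertex functions of $W_M-W_M^{ct}$ are polynomially bounded in the momenta, uniformly for $M\ge1$.
\item[(W2)] $W$ differs from the four-dimensional loops, subtracted at zero momentum, by a local functional of dimension at most four. It does not depend on how the mass is divided between $\D_0$ and $V$.
\item[(W3)] With universal constants $a$ and $b$, and $A=A_\mu dx^\mu$,
\begin{equation}
\delta W=\int\str\,(d\omega,\ A,\ a\,dA+b\,A^2), \label{anom}
\end{equation}
where $\str$ is the symmetrized trace. In particular, Eq.~\eqref{free} implies $\delta W=0$.
\end{enumerate}

\subsection{Evaluation of the limit and its gauge variation}

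Write the integrand of $W_M$ as $I_0+\Xi$.
Here $I_0$ is the four-dimensional integrand of $\frac12\log\det\D$, and $\Xi$ comes from the last two terms of Eq.~\eqref{closed}.
For $M>0$ these two terms are smooth at all real $k$, $p$ and $m$, including zero.

Call an integral \emph{heavy} if its integrand comes only from these two terms and has the PV decay found above.
By scaling, a heavy integral is a power of $M$ times a smooth function of $p/M$ and $m/M$.
Taylor's theorem shows that a dimensionless heavy functional has the form
\begin{equation}
\sum_{d\le4}M^{4-d}\times(\text{local functional of dimension }d)+O(1/M), \label{heavy}
\end{equation}
where $V$, $\partial$ and $m$ have dimension one and $\omega$ has dimension zero.
A Levi-Civita tensor needs four vector indices.
An odd term in the sum therefore has $d=4$, contains neither scalars nor $m$, and is a four-form built from $A$, $d$ and possibly $\omega$.
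To compute it we may set the scalars and $m$ to zero.
The matrices in the last two terms of Eq.~\eqref{closed} then commute with $\gamma_5$, and each chiral block contains only $A$ or only $A^T$.
Thus the four-form is a \emph{single trace}, with coefficients independent of the size of the matrices.
We apply this observation three times.

First consider $\delta W_M$.
All terms converge absolutely, so we may choose their loop momenta as in the finite matrix problem, with $\omega$ as one more vertex.
By Eq.~\eqref{gauge}, the first term of Eq.~\eqref{closed} varies by $\tr(\omega_1-\omega_2)=0$, and the second is invariant.
Hence $\delta W_M$ is heavy and purely odd. Its limit is $\int\tr\omega\,\Omega$, where
\begin{equation}
\Omega=x_1\,dA\,dA+x_2\,dA\,A^2+x_3\,A\,dA\,A+x_4\,A^2dA+x_5\,A^4 .
\end{equation}
For constant $\omega$ and $m=0$ we have $Z_0\omega_1=\omega_2Z_0$, so the third term of Eq.~\eqref{closed} is invariant as well.
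Therefore $\int\Omega=0$ for every matrix field $A$.
This forces $x_5=0$ and $x_2=-x_3=x_4$, that is, $\Omega=d(x_1A\,dA+x_2A^3)$.
Integrate by parts, and use $A\,dA-dA\,A=-d(A^2)$ and $A\,A^2=A^2A$.
The result is the right-hand side of Eq.~\eqref{anom}.

Next, $M\partial_MW_M$ is heavy, and we define the $b_d$ as its coefficients in Eq.~\eqref{heavy}.
The only odd candidates are $\tr dA\,dA$, $\tr A^2dA$ and $\tr A^4$, and all three integrate to zero.
So the $b_d$ are even.
They are gauge invariant, because the even part of $W_M$ is invariant for every $M$.
The $O(1/M)$ remainder is integrable against $dM/M$.
This proves that the limit \eqref{W} exists, and also (W3).

Finally, differentiate $W_M$ with respect to $m$ at fixed $\D$.
Only $Z_0$ and $\tilde Z_0$ vary in Eq.~\eqref{closed}, so the result is heavy and odd.
It carries one power of $M$ less than Eq.~\eqref{heavy}, and hence vanishes as $M\to\infty$.
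This proves the second part of (W2).

It remains to bound the loops.
Let $T$ take the Taylor polynomial of degree $4-n$ in $p$, with $T=0$ for $n>4$. Then
\begin{equation}
W_M-W_M^{ct}=\int_k(1-T)I_0+T(W_M-W_M^{ct})+\int_k(1-T)\,\Xi . \label{split}
\end{equation}
For $M\ge1$, a $p$-derivative of $\Xi$ of order $j$ is bounded by a polynomial in $|p|$ times $(k^2+M^2)^{-(n+j)/2}$.
When $|k|+M\gg|p|+m$, this follows from homogeneity and smoothness.
In the remaining region it follows because the matrices to be inverted, $\Dt\D+M^2$, $E+M$ and $1+\tilde Z_0Z$, are bounded below at $V=0$ by $M^2$, $M$ and $1$.
The last term of Eq.~\eqref{split} is therefore at most a polynomial in $|p|$ divided by $M$.
The first term is polynomially bounded and independent of $M$, and the second is a convergent family of polynomials.
This gives (W1) and the first part of (W2), and completes the proof of (I).

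\subsection{Comments on Eq.~\eqref{anom}}

First, Eq.~\eqref{anom} is the variation of a functional. It is thus an anomaly of the consistent type \cite{Bar}.
This explains why \cite{HKS} found the consistent normalization from an integrand that resembled a covariant regularization.
The anomaly comes entirely from the reference matrix $Z_0$, which records that the gauge field is switched off at large $|s|$.

Secondly, the even part of $W_M$ is invariant at finite $M$, whereas we have shown invariance of the odd part only in the limit.
For this reason $M\to\infty$ will precede $\ep\to0$.
The constructions discussed in \cite{Wit} likewise remove the fermion cutoff first.

\section{Homogeneous PDR}\label{sec:PDR}

We next make the bosons dynamical, and show that the two regulators together make every graph finite.

\subsection{The regularized model}

The coordinates are $(x_\mu,y_i)$ and the momenta are $(k_\mu,q_i)$, where $i$ labels the $\ep$ transverse directions.
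The indices $I,J$ run over all $4+\ep$ directions.
Every field depends on $y$, but the fermion action contains no $y$-derivative. There is thus a brane at each $y$.
The BRST operator is
\begin{equation}
QA_I=D_Ic,\quad Qc=-c^2,\quad Q\phi=-c\phi,\quad Q\psi=-c\psi,\quad Q\bar c=iB,\quad QB=0,\quad Q\rho=m .
\end{equation}
The anticommuting constant $\rho$ is the usual device for controlling a soft breaking \cite{PS}.
The classical action is
\begin{align}
S_{cl}=\int d^4x\,d^\ep y\,\Big\{&\tfrac14F_{IJ}^2+\tfrac12(D_I\phi)^2+U(\phi)+\tfrac12\chi^T\C\D\chi
+Q\big[\bar c\,(\partial_IA_I-\tfrac i2B)\big]\nonumber\\
&+\sum_\Phi K_\Phi\,Q\Phi
+Q\big[\rho\,m(\tfrac12A_I^2+\tfrac12\phi^2+\bar cc)+\tfrac12\rho\,\chi^T\C\chi\big]\Big\}. \label{Scl}
\end{align}
Here $\D$ contains the gauge-invariant masses and Yukawa couplings, and $\Phi$ runs over $A$, $\phi$, $\chi$ and the non-Abelian ghosts.
The last term gives every propagator the mass $m$. From now on we absorb its fermionic part into $\M$ and $\bar\M$.
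The action satisfies $\ST(S_{cl})=0$, where
\begin{equation}
\ST(F)=\int\Big(\sum_\Phi\frac{\delta F}{\delta K_\Phi}\frac{\delta F}{\delta\Phi}+iB\frac{\delta F}{\delta\bar c}\Big)+m\frac{\partial F}{\partial\rho}. \label{ST}
\end{equation}

We assign dimension $0$ to $\rho$, dimension $1$ to $A,\phi,c,\bar c$, dimension $3/2$ to $\chi,K_\chi$, and dimension $2$ to $B$ and the other sources.
All masses except the $m$ in the propagators are treated as vertices, and dimensionful couplings at vertices are counted as constant external fields.
Let $\Loc$ be the space of local, $SO(4)\times O(\ep)$-invariant functionals of ghost number zero and dimension at most four.
A term in $\Loc$ has either no spinor factors or two, and in the latter case it has no transverse derivative.
After a constant linear change of $\chi$, the part of any action $S_{cl}+O(\hbar)$ in $\Loc$ that is quadratic in $\chi$ has the form \eqref{D}.
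This is the operator that we insert in Eq.~\eqref{L5}.

The Feynman rules are as follows. We call every line other than a $\chi$ line a boson line, so ghost lines are included.
\begin{enumerate}
\item A boson line is a polynomial divided by $k^2+q^2+m^2$. An open fermion line is the four-dimensional $\D^{-1}$, independent of $q$.
\item Closed fermion loops multiply the weight by $\exp\int d^\ep y\,(W_M-W_M^{ct})$, evaluated on the fields at $y$.
\item For a graph $G$, let $\hat G$ be obtained by contracting each open or closed fermion line to a point. Transverse momenta are integrated over the loops of $\hat G$, using Schwinger parameters $\alpha$ and the usual Gaussian rules \cite{BM}:
\begin{equation}
\int\frac{d^\ep q}{(2\pi)^\ep}\,e^{-\alpha q^2}=(4\pi\alpha)^{-\ep/2},\qquad \delta_{ii}=\ep .
\end{equation}
\end{enumerate}
Laurent expansions in $\ep$ refer to the coefficients of the tensor structures left after all traces $\delta_{ii}$ have been evaluated.

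Rule 2 is the new ingredient.
With a $q$-independent propagator, a closed loop contains a factor $\delta^\ep(0)$.
Ordinary dimensional regularization sets it to zero, which is why such propagators are normally rejected \cite{An1,An2}.
We interpret it as the density of branes and set it to one.
This is a definition, and its consistency is what we prove below.

\subsection{Convergence}

Regard each closed fermion loop as a vertex. By (W1), it is polynomially bounded uniformly in $M$.
The transverse integration gives terms of the form
\begin{equation}
\hat U^{-\ep/2-j}\,P(\alpha)\,e^{-\hat F/\hat U}\,\prod_{\text{boson lines}}e^{-\alpha_\ell(k_\ell^2+m^2)} . \label{trans}
\end{equation}
Here $\hat U$ and $\hat F\ge0$ are the Symanzik polynomials of $\hat G$, $P$ is a polynomial, and the integer $j$ is bounded independently of $\ep$.

Suppose that the largest four-dimensional line momentum, $\Lambda$, is much larger than the external momenta.
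By momentum conservation, there is a cycle whose lines all carry momenta of order $\Lambda$.
Its boson lines contain a cycle of $\hat G$, because open fermion lines form no cycles.
Each monomial of $\hat U$ belongs to the complement of a spanning tree, and so contains a parameter $\alpha_\ell$ from this cycle.
For $\mathrm{Re}\,\ep<-2j$, the $\alpha$-integral of the absolute value of \eqref{trans} is therefore $O(\Lambda^{\mathrm{Re}\,\ep+2j})$.
All other factors grow at most as a fixed power of $\Lambda$.

Thus each graph converges absolutely for sufficiently negative $\mathrm{Re}\,\ep$.
By dominated convergence, the limit $M\to\infty$ simply replaces each closed loop by $W$.
We take this limit and then continue in $\ep$. The resulting 1PI functional is denoted by $\Gamma$.

\subsection{Example}

As an illustration, take a $U(1)$ theory with Weyl fermions of charges $e_f$, and put $m=0$.
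A photon that leaves and rejoins one fermion line, with $n-1$ loops inserted, gives
\begin{equation}
\int\frac{d^\ep q}{(2\pi)^\ep}\frac1{(k^2+q^2)^n}=\frac{\Gamma(n-\ep/2)}{(4\pi)^{\ep/2}\,\Gamma(n)}\,(k^2)^{-n+\ep/2}.
\end{equation}
For $n=1$ this is the propagator of \cite{HKS}. For $n>1$ a single brane would instead give the $n$th power of that propagator.
A photon line $(\delta_{\mu\nu}-\xi k_\mu k_\nu/k^2)(k^2)^{z-1}$ corrects the inverse propagator $i\slashed p$ of a fermion of charge $e$ by
\begin{equation}
-\frac{e^2}{16\pi^2}\,i\slashed p\;\frac{(p^2)^z}{z(1+z)}\left[\frac2{2+z}-\frac\xi{1-z}\right].
\end{equation}
At one loop $\xi=0$ and $z=\ep/2$, and the pole is $-e^2\,i\slashed p/(8\pi^2\ep)$.
One insertion of $W$ sets $\xi=1$ and supplies the factor $(\sum_fe_f^2/24\pi^2)(\log k^2+\text{const})$.
Differentiating with respect to $z$, we obtain the two-loop term $(16\pi^2)^{-2}e^2\sum_fe_f^2\,i\slashed p\log p^2$.
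For vector-like charges this is the familiar fermion-loop contribution to the electron anomalous dimension.

\section{Renormalization to All Orders}\label{sec:ren}

The standard renormalization theorem does not apply directly, because the two kinds of momenta flow in different graphs, $G$ and $\hat G$.
A subgraph can have transverse loops even when it is a tree in $G$.
We first show that such loops cause no new subdivergences, and then derive locality and BRST invariance.

\subsection{Poles of a graph}\label{sec:poles}

As a tool for the proof we use analytic regulators \cite{Speer}.
We treat closed fermion loops as ordinary four-dimensional loops, and give every line a Schwinger integral $\int d\alpha_\ell\,\alpha_\ell^{\lambda_\ell}$.
Let $G$ be a 1PI graph with $N$ lines and with vertices in $\Loc$. Expand its numerator into monomials in the line momenta.

For a nonempty set $g$ of lines, let $L(g)$ and $\hat L(g)$ be its numbers of independent cycles in $G$ and in $\hat G$.
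Let $\nu(g)$ be the number of momentum factors on its lines, and define
\begin{equation}
\sigma(g)=4L(g)-2|g|+\nu(g),\qquad h(g)=2\sum_{\ell\in g}\lambda_\ell-\ep\hat L(g).
\end{equation}
A propagator between fields of dimensions $d_1$ and $d_2$ has degree at most $d_1+d_2-4$. Hence, for connected $g$,
\begin{equation}
\sigma(g)\le4-(\text{total dimension of the external legs of }g). \label{power}
\end{equation}
An \emph{open segment} of $g$ is a maximal piece of a fermion line that lies in $g$ and is not closed. It may consist of a single vertex.
Each open segment has two external spinor legs.

We claim that the amplitude is meromorphic in $(\lambda,\ep)$, with poles only on the hyperplanes $h(g)\in\mathbb Z$, and that it has the following property.
Here a point is called generic if it lies on only one hyperplane of the form $2\sum_{g}\lambda_\ell-n\ep\in\mathbb Z$ with $0\le n\le N$.
\begin{enumerate}
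\item[(P)] At a generic point of $h(g)=0$, the pole is at most simple. Its residue vanishes unless $g$ is 1PI and has at most one open segment. In that case the residue is the amplitude of $G/g$ with a vertex in $\Loc$. Both this vertex and $\hat L(g)$ depend on $g$ alone, and not on its embedding in $G$.
\end{enumerate}

\paragraph{Meromorphy.}
In the Hepp sector $\alpha_1\le\dots\le\alpha_N$ \cite{Hepp}, put $\sqrt{\alpha_\ell}=\tau_\ell\tau_{\ell+1}\cdots\tau_N$ and $g_\ell=\{1,\dots,\ell\}$.
In each of $G$ and $\hat G$, build a spanning tree by taking the lines in increasing order and rejecting those that close a cycle.
Use the momenta of the rejected lines, multiplied by their $\sqrt\alpha$, as integration variables.
A tree line carries only the loop momenta of later lines.
So $\sqrt{\alpha_\ell}\,k_\ell$ and $\sqrt{\alpha_\ell}\,q_\ell$ are linear in the new variables and the external momenta, with coefficients polynomial in $\tau$.
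Both Gaussian matrices are then polynomial in $\tau$ and at least equal to the identity.
The set $g_\ell$ contains $L(g_\ell)$ rejected lines of $G$ and $\hat L(g_\ell)$ rejected lines of $\hat G$.
The sector integral is therefore
\begin{equation}
\int\prod_\ell d\tau_\ell\,\tau_\ell^{\,h(g_\ell)-\sigma(g_\ell)-1}\;\varphi(\tau,\ep).
\end{equation}
The function $\varphi$ is smooth on $[0,1]^{N-1}\times[0,\infty)$ and entire in $\ep$. It decays rapidly in $\tau_N$, because $m>0$.
Taylor expansion in $\tau$ gives the continuation, with simple poles at $h(g)=\sigma(g),\sigma(g)-1,\dots$.

\paragraph{The residue.}
A pole on $h(g)=0$ comes from the sectors in which the lines of $g$ have the smallest parameters.
Their sum gives the following prescription.
Write $\alpha_\ell=\tau^2\beta_\ell$ for $\ell\in g$, with $\max\beta_\ell=1$.
Extract the coefficient of $\tau^{h(g)-1}d\tau$, and integrate it over $\beta$ and the remaining $\alpha$, using analytic continuation.
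To extract the coefficient, perform the Gaussian integrals over the cycles of $g$ first, in both graphs.
By scaling, the expansion in $\tau$ is then the Taylor expansion in $m$ and in the momenta that enter $g$.
There are three cases.

(i) Every connected component of $g$ has at least two open segments.
Then Eq.~\eqref{power} gives $\sigma(g)\le-2$, and there is no pole.

(ii) Some component $g_1$ has at most one open segment, but $g$ is not 1PI.
In $\hat G$, the component $g_1$ meets the rest of $g$ in at most one vertex.
Moreover, fermion lines outside $g_1$ identify no further vertices of $g_1$.
If $g$ is a single bridge, its momenta are external to $g$. The measure supplies $\tau^2$, and the required coefficient vanishes.
Otherwise $g$ splits into nonempty sets $g'$ and $g''$ such that no cycle of $g$, in either graph, meets both.
Indeed, we take $g'=g_1$ if $g$ is disconnected, and take $g'$ to be a bridge if $g=g_1$.
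The coefficient is then a finite sum of terms that factorize into homogeneous functions of $\beta'$ and of $\beta''$.
Including the measures, their degrees $z'$ and $z''$ in $\sqrt\beta$ satisfy $z'+z''=h(g)$.
Divide the $\beta$-integral according to whether the largest parameter lies in $g'$ or in $g''$.
The result is proportional to
\begin{equation}
\frac1{z''}+\frac1{z'}=\frac{h(g)}{z'z''},
\end{equation}
which vanishes at a generic point of the hyperplane.

(iii) The subgraph $g$ is 1PI and has at most one open segment.
Its transverse graph is then its own contraction $\hat g$, whatever the embedding.
The coefficient is the term of degree $\sigma(g)$ in the Taylor expansion of the integrand of $g$.
By the counting that gives Eq.~\eqref{power}, its $\beta$-integral is a vertex in $\Loc$.
The remaining integrals are those of $G/g$.
This proves (P).

The conservation of transverse momentum is essential in this argument.
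With a single brane, a tree line between two bosonic brane vertices with transverse derivatives contains
$\int d^\ep q\,q_iq_j/(k^2+q^2+m^2)\propto\Gamma(-\ep/2)\,\delta_{ij}$, which has a pole.
In the stack, an extra transverse loop has to close through fermion legs, and Eq.~\eqref{power} makes it harmless.

\subsection{Locality of the counter terms}\label{sec:local}

We now sum over graphs. As in \cite{CK}, we view renormalization as a formal change of the couplings.
No gauge symmetry is assumed in this subsection.

Take commuting symbols $\eta_1,\dots,\eta_N$ with $\eta_\ell^2=0$.
Replace each propagator by the sum over $\ell$ of $\eta_\ell$ times the propagator with regulator $\lambda_\ell$.
For a set of vertices $v\in\Loc$, let $\F(v)$ be $v$ plus the sum of the 1PI loop graphs.
Let $T$ be the Taylor projection onto $\Loc$ at zero momentum.
Since $T\F(v)=v+O(\eta)$, the polynomial map $T\F:\Loc\to\Loc$ has a polynomial inverse. Define
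\begin{equation}
\Ren=\F\circ(T\F)^{-1}. \label{Ren}
\end{equation}
We show that $\Ren$ is holomorphic near $\lambda=\ep=0$.

Consider a generic point of a hyperplane $h=2\sum_g\lambda_\ell-n\ep=0$.
Summing (P) over graphs gives
\begin{equation}
\F(v)=\frac1h\,D\F(v)\cdot r(v)+\text{regular}.
\end{equation}
Here $D\F\cdot r$ is the insertion of a vertex $r(v)\in\Loc$, which is proportional to $\prod_{\ell\in g}\eta_\ell$.
This product squares to zero.
Hence $\tilde\F(v)\equiv\F(v-r(v)/h)=\F(v)-D\F(v)\cdot r(v)/h$ is regular, and
\begin{equation}
\F(v)=\tilde\F\big(v+r(v)/h\big). \label{reparam}
\end{equation}
The singular change of variables cancels in Eq.~\eqref{Ren}, so that $\Ren=\tilde\F\circ(T\tilde\F)^{-1}$ is regular at this point.
Near the origin, $\Ren$ can thus be singular only on intersections of hyperplanes.
These have complex codimension two, and a holomorphic function extends across such a set.

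Next we remove the $\lambda$'s.
Let $w(v)$ be the sum of the single closed fermion loops in $\F$.
Then $\F_1(v)=\F(v-Tw(v))$ is the sum of graphs in which every closed loop is subtracted at zero momentum.
A 1PI subgraph with $\hat L=0$ has no boson line, and so it is a single closed fermion loop.
On a hyperplane with $n=0$, therefore, $r$ is the residue of $Tw$.
It is unaffected by the bosonic vertices $Tw$, and Eq.~\eqref{reparam} shows that $\F_1$ has no pole there.
For generic $\ep$, these are the only hyperplanes through $(\lambda,\ep)=(0,\ep)$.
We may thus set $\lambda=0$ in $\F_1$ and obtain a meromorphic function of $\ep$.

For very negative $\mathrm{Re}\,\ep$, this function equals the convergent integral with subtracted loops, since the estimate of Sec.~\ref{sec:PDR} also holds for $\mathrm{Re}\,\lambda_\ell\ge0$.
By (W2), using $W$ in place of the subtracted loops only adds a bosonic element of $\Loc$ to $v$.
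(A constant linear change of $\chi$ does not alter the integrand of $\log\det\D$.)
At $\lambda=0$ the sum $\sum\eta_\ell$ merely counts lines, and $N$ is arbitrary.
Consequently $\Gamma$ is meromorphic, and the identity $\F=\Ren\circ T\F$ becomes
\begin{equation}
\Gamma'=\Ren(T\Gamma'),\qquad \Gamma'=\Gamma-S_{free}, \label{key}
\end{equation}
where $\Ren(v)=v+O(\hbar)$ is regular at $\ep=0$.

Suppose that $\Gamma$ is finite through order $\hbar^n$.
By Eq.~\eqref{key}, its pole part at order $\hbar^{n+1}$ equals that of $T\Gamma'$, and so lies in $\Loc$.
Subtracting it from the action makes that order finite.
This defines the minimally subtracted action $S=S_{cl}+S_{ct}$.

To identify the limit, set $\ep=0$ and set all external transverse momenta and field components to zero.
For large $\mathrm{Re}\,\lambda$, a term with transverse indices then contains $\delta_{ii}=0$, and every other transverse integral equals one.
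So $\F$ becomes the analytically regularized four-dimensional functional.
Accordingly, $\Ren$ becomes the four-dimensional functional with zero-momentum (BPHZ) subtractions.
Eq.~\eqref{key} says that our Green functions are the BPHZ functions of a finite local action $S_{cl}+O(\hbar)$. This completes (II).

The counter terms are also polynomial in $m$.
Let $\nabla$ differentiate with respect to the propagator mass while the mass vertices are changed so as to keep the total classical action fixed.
Propagators obey the usual mass insertion identity, and so does $W$, by (W2).
Hence the finite quantity $\nabla\Gamma$ is the insertion of $\nabla S_{ct}$.
The lowest-order term of $\nabla S_{ct}$ would be both finite and a pure pole, so $\nabla S_{ct}=0$.
Thus $m$-derivatives of $S_{ct}$ can be traded for mass vertices. Their total dimension is at most four, so $\partial_m^5S_{ct}=0$.

\subsection{The Slavnov--Taylor identity}

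We follow the induction of Zinn-Justin \cite{ZJ}.
The additional point to check is that the \emph{bare} fermion loops remain free of anomalies.

Let $S_n$ be the action with counter terms through order $\hbar^n$, and suppose that $\ST(S_n)=O(\hbar^{n+1})$.
For the moment, count loops by a separate parameter and work modulo $\hbar^{n+1}$. Then $S_n$ solves $\ST(S_n)=0$ exactly.

By dimension and ghost number, $S_n$ is linear in the sources.
Their coefficients define a bare transformation $Q'$, with $Q'S_n=0$ and $Q'^2=0$.
The same counting gives
\begin{equation}
Q'c^a=-\tfrac12f'^a_{bc}c^bc^c,\qquad Q'\psi=-c'\psi,\qquad c'=c^at'_a,
\end{equation}
with no terms containing $\rho$.
Normalize the fermion kinetic term, and let $A'_\mu$ be the vector field that then appears in Eq.~\eqref{D}.
Invariance of the fermion bilinear says that $Q'\D$ is the transformation \eqref{gauge} with parameter $c'$.
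Since $A'_\mu$ is linear in the $A^a_\mu$, the $\partial_\mu c$ terms of this relation show that $A'_\mu$ lies in the span of the $t'_a$.
Nilpotency says that $f'$ defines a Lie algebra and that the $t'_a$ represent it.

At $\rho=0$, an Abelian antighost occurs in no vertex, and an Abelian ghost occurs only in vertices with at most one other quantum field.
Neither can appear in a 1PI loop graph. By induction, neither appears in a counter term at $\rho=0$.
So $f'$ involves only the semisimple part $\mathfrak g_s$ of the algebra, and the Abelian charges are unchanged up to a similarity transformation.
We now use Whitehead's lemmas: $H^1(\mathfrak g_s,\mathcal V)=H^2(\mathfrak g_s,\mathcal V)=0$ for every finite-dimensional module $\mathcal V$.
The second lemma brings $f'$ back to $f$, order by order, by a change of basis in $\mathfrak g_s$.
The first, applied in each joint eigenspace of the Abelian charges, brings $t'_a$ back to $t_a$ by a similarity transformation.
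Thus Eq.~\eqref{free} holds for the $t'_a$, and (W3) gives $Q'W=0$.

The usual derivation of the Ward identity now applies for very negative $\mathrm{Re}\,\ep$, where all integrals converge absolutely.
Open fermion lines obey the algebraic identity $\delta\D^{-1}=\D^{-1}\omega_2-\omega_1\D^{-1}$, and closed loops obey $Q'W=0$.
For the bosons we need the Schwinger--Dyson equation, in which the kinetic operator cancels a line that starts at the vertex $Q'\Phi$.
The factor $k^2+q^2+m^2$ acts as $-\partial/\partial\alpha$ and leaves the boundary term at $\alpha=0$.
This is the graph with the line contracted, unless the line is a self-loop of $\hat G$. In that case $\hat U=0$ and the term vanishes.
Since the vertex $Q'\Phi$ has no fermion leg, a self-loop can only return to that same vertex.
This term is the Jacobian of the transformation, which is therefore trivial.
After continuation in $\ep$ and the Legendre transformation, we obtain $\ST(\Gamma_n)=0$ modulo $\hbar^{n+1}$ at each loop order.

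Identify the loop parameter with $\hbar$ again. Each loop then supplies a further power of $\hbar$, and
\begin{equation}
\ST(\Gamma_n)=\ST(S_n)+O(\hbar^{n+2}). \label{qap}
\end{equation}
Let $\hbar^{n+1}\Gamma_{pole}$ be the pole part of $\Gamma_n$ at order $\hbar^{n+1}$, and let $\ST_1$ be the linearization of $\ST$ at $S_{cl}$.
The contractions in Eq.~\eqref{ST} are of tree type and produce no factor $\delta_{ii}$.
At order $\hbar^{n+1}$, the quantity $\ST(S_n)$ is thus a sum of products of pure poles, and is itself a pure pole.
The lower orders of $\Gamma_n$ are finite. Taking the pole part of Eq.~\eqref{qap}, we find
\begin{equation}
\hbar^{n+1}\ST_1\Gamma_{pole}=\ST(S_n)+O(\hbar^{n+2}).
\end{equation}
It follows that $S_{n+1}=S_n-\hbar^{n+1}\Gamma_{pole}$ satisfies $\ST(S_{n+1})=O(\hbar^{n+2})$, which closes the induction.
Together with Eq.~\eqref{qap}, this gives, to all orders,
\begin{equation}
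\ST(S)=0,\qquad \ST(\Gamma)=0 . \label{final}
\end{equation}

Finally, let $\ep\to0$ and set the transverse momenta and components to zero.
The terms of Eq.~\eqref{ST} with a transverse index vanish by $O(\ep)$ covariance, and the four-dimensional Slavnov--Taylor identity remains.
Since $S$ is polynomial in $m$, we may also set $m=\rho=0$ in $\ST(S)=0$. This is the ordinary BRST invariance of the bare action.
We have thus proved (III).

\section{Summary}\label{sec:sum}

We have constructed a continuum scheme in which an anomaly-free chiral gauge theory is renormalized, to all orders, by BRST-invariant counter terms alone.
The closed form \eqref{closed} shows that the DW fermion with PV pairs has no fake anomaly in any loop, also in the presence of Yukawa couplings.
Spreading the branes uniformly over the transverse space makes the poles in $\ep$ local.
Minimal subtraction then preserves the Slavnov--Taylor identity, Eq.~\eqref{final}.

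The price is the loss of $(4+\ep)$-dimensional rotation symmetry.
For example, $F_{\mu\nu}^2$, $F_{\mu i}^2$ and $F_{ij}^2$ are separately gauge invariant and are renormalized differently.
A multi-loop integral also involves the Symanzik polynomials of two graphs.
We have not studied whether this costs less in practice than computing the restoring counter terms.

Several questions remain open.
We have not treated the infrared limit $m\to0$ of the Green functions, which by Sec.~\ref{sec:local} is a question about ordinary four-dimensional amplitudes.
Our proof does not cover the single brane of \cite{HKS}, nor the limit $\ep\to0$ at finite $M$.
Lastly, four-fermion operators produce multi-loop subgraphs without boson lines, so effective field theories would require an extension of the Feynman rules.

\end{document}
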